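# The optimal log-convexity inequality for fiberwise Bergman kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Guan proved that the Bergman kernel $K(t)$ of a functional, for the weight $\lambda\max\{\Psi+t,0\}$, satisfies $(\log K)''\ge0$. We replace the right-hand side by an explicit function of $\lambda$, $t$ and $(\log K)'$, and prove that this function is best possible at every point. We also obtain the optimal form of their monotonicity theorem, with a converse and the equality case. Both results hold for singular Nakano semipositive bundles on Stein manifolds. We give related strict inequalities for general bounded weights and for $L^p$ kernels.

## 1. Results

### Setting

Let $X$ be a Stein manifold, possibly disconnected, and let $\Psi<0$ be plurisubharmonic (psh) on $X$. Let $\mathcal H$ be one of the following Hilbert spaces.

* **(S)** $A^2(X,e^{-\varphi})$, where $X\subset\mathbb C^n$ is pseudoconvex and $\varphi$ is psh.
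* **(V)** The $L^2$ holomorphic $(n,0)$-forms with values in a vector bundle whose singular metric is locally bounded below and Nakano semipositive in the sense of [BG3].

We suppress the fixed weight or metric in integrals, and write $y_+=\max\{y,0\}$. For $\lambda>0$ and $0\ne\xi\in\mathcal H^*$, put
$$K(t)=\sup_{0\ne f\in\mathcal H}\frac{|\xi(f)|^2}{\int_X|f|^2e^{-\lambda(\Psi+t)_+}},\qquad k=\log K,\qquad t\ge0 .$$
The boundary-point setting of [BG1] is case (S), with $\Psi=\psi-2\log|F|$ and $X=\{\Psi<0\}$.

### Previous results

The main theorems of Bao–Guan [BG1] are:

**(I)** $k(\operatorname{Re}w)$ is subharmonic, that is, $k''\ge0$.

**(II)** If $\xi$ vanishes on all $f$ whose germ lies in a module containing $I(\Psi+\varphi)_o$, then $e^{-t}K(t)$ is non-increasing.

They build on work of Berndtsson [B1, B2], Berndtsson–Lempert [BL] and Guan–Zhou [GZ]. They were extended to Stein manifolds in [BG2] and to (V) in [BG3], with the same conclusions. Holomorphically varying functionals are treated in [BGY3].

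Strict inequalities are known in other situations. Bao–Guan–Sun [BGS] treat the dependence on the point of evaluation. Deng–Huang–Liu [DHL] bound $(\log K)''$ below in terms of periods, for Green sublevel sets of plane domains. Berndtsson's lower bound by the geodesic curvature of the weight [B2] vanishes in our extremal examples. To my knowledge, no universal improvement of (I) was known.

### New results

For $a\ge0$ define
$$m_a(t)=\frac{\lambda e^{-at}-ae^{-\lambda t}}{\lambda-a},\qquad x_a=-\frac{m_a'}{m_a},$$
with $m_\lambda(t)=(1+\lambda t)e^{-\lambda t}$. For $0\le y\le\lambda$ define
$$\Phi(t,y)=(\lambda-y)\,\min_{a\ge0}\big\{a-y+2\,(y-x_a(t))_+\big\}.\tag{1}$$
Comparison with $a=0$ shows that the minimum is attained in $[0,2\lambda]$, so $\Phi$ is continuous.

**Theorem 1 (optimal convexity).**

(a) *We have $0\le k'\le\lambda$ and, as measures on $(0,\infty)$,*
$$k''\ \ge\ \Phi(t,k')\ \ge\ \min\Big\{1,\frac1{e^{\lambda t}-1}\Big\}\,k'(\lambda-k').\tag{2}$$
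*If $X$ is connected, $k$ is strictly convex on $(-\sup\Psi,-\inf\Psi)$.*

(b) *Fix any $\lambda,t>0$ and $y\in(0,\lambda)$. The infimum of $k''(t)$, over all kernels that are smooth near $t$ and have $k'(t)=y$, equals $\Phi(t,y)$. It is approached on the unweighted unit disc. The constant in the last term of (2) is also best possible for each $t$.*

Let $\mathcal H_\beta=\{f\in\mathcal H:\int|f|^2e^{-\beta\Psi}<\infty\}$. We identify $\xi$ with a vector of $\mathcal H$ by $\xi(f)=\langle f,\xi\rangle$.

**Theorem 2 (optimal monotonicity).** *Let $\gamma>0$ and assume*
$$\xi|_{\mathcal H_\beta}=0\quad\text{for every }\beta>\gamma.\tag{3}$$
*Then $m_\gamma K$ is either strictly decreasing or constant on $[0,\infty)$. It is constant if and only if*
$$\int_{\{\Psi\le-s\}}f\,\bar\xi=e^{-\gamma s}\,\xi(f)\qquad\text{for all }f\in\mathcal H,\ s\ge0.\tag{4}$$
*Conversely, if $\gamma<\lambda$ and $m_\gamma K$ is bounded, then (3) holds.*

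The hypothesis of (II) implies (3) with $\gamma=1$. Since $e^tm_1(t)$ is strictly increasing, Theorem 2 strictly strengthens (II). The constant case occurs for evaluation at $0$ on the disc, with $\Psi=\gamma^{-1}\log|z|^2$.

The endpoint bound $m_\gamma(t)K(t)\le K(0)$ also follows by integrating the sublevel estimates of [G, BGY1]. The concavity theorems with a gain $c$ [GMY] require $c(s)e^{-\gamma s}$ to decrease, which here means $\lambda\le\gamma$. Theorem 2 gives monotonicity and rigidity for all $\lambda$.

Call a family $\phi_s(z)$ *admissible* if $\phi_{\operatorname{Re}w}(z)$ is psh in $(w,z)$, $\phi$ is smooth in $s$, and $\phi$ and each of its $s$-derivatives are bounded on $X$, locally uniformly in $s$. Dots denote these derivatives.

**Theorem 3 (other weights and exponents).** *Assume (S).*

(a) *Replace $\lambda(\Psi+t)_+$ by any admissible family $\phi_t$. Let $\omega(t)=\sup_X\phi_t-\inf_X\phi_t$. Let $\mu_t=|f_t|^2e^{-\phi_t}$, where $f_t$ is the extremal function normalized so that $\mu_t$ has mass one. Then*
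$$k''\ge\min\Big\{1,\frac1{e^{\omega(t)}-1}\Big\}\operatorname{Var}_{\mu_t}(\dot\phi_t).$$

(b) *Let $1<p\le2$ and $0\neq\xi\in A^p(X,e^{-\varphi})^*$. Define $K$ with the weight $\lambda(\Psi+t)_+$ and with exponent $p$ in place of $2$. Then (2) holds with the coefficient $2$ in (1) replaced by $p$, and with the constant $\min\{p-1,(e^{\lambda t}-1)^{-1}\}$.*

The idea is that the norm defining $K(t)$ is an exponential average of norms on sublevel sets. We apply Berndtsson's positivity to the sublevel norms and integrate it by an operator Riccati identity (Proposition 5).

## 2. Positivity and smoothing

For a self-adjoint operator $A$ write $A[f]=\langle Af,f\rangle$. For a bounded real function $w$ on $X$, let $T_w$ be the operator with $T_w[f]=\int w|f|^2$. If $A$ is positive and invertible, then $\sup_f|\xi(f)|^2/A[f]=A^{-1}[\xi]$, and the supremum is attained at $A^{-1}\xi$.

Theorems 1 and 2 use only one external result, the optimal extension theorem ([Bł, GZ]; see Section 2 of [BG1] and of [BG3] for this form):

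> Let $\Delta$ be a disc centred at $s$, and let $\tilde\phi$ be bounded and psh on $\Delta\times X$. For every $f\in\mathcal H$ there is a holomorphic map $\Delta\ni w\mapsto F_w\in\mathcal H$ with $F_s=f$, such that the mean of $\int|F_w|^2e^{-\tilde\phi_w}$ over $\Delta$ is at most $\int|f|^2e^{-\tilde\phi_s}$.

The next lemma is Berndtsson's positivity theorem, derived by the method of [GZ].

**Lemma 4.** *Let $\phi$ be admissible, $N(s)=T_{e^{-\phi_s}}$ and $M=N^{-1}$. Then*
$$\Theta:=M''-M'NM'\ge0.\tag{5}$$
*If $P$ is the orthogonal projection of $L^2(e^{-\phi_s})$ onto $\mathcal H$, then for $f\in\mathcal H$*
$$\int|\dot\phi f-P(\dot\phi f)|^2e^{-\phi_s}\le\int\ddot\phi\,|f|^2e^{-\phi_s}.\tag{6}$$

*Proof.* Both $N$ and $M$ are smooth in operator norm. Fix $s$ and $\zeta,\eta\in\mathcal H$, and put $\zeta_w=\zeta+(\bar w-s)\eta$. Extend $f=M(s)\zeta$ over a small disc as above. The function $\langle F_w,\zeta_w\rangle$ is holomorphic, and
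$$M(\operatorname{Re}w)[\zeta_w]\ge2\operatorname{Re}\langle F_w,\zeta_w\rangle-N(\operatorname{Re}w)[F_w].$$
So the mean of the left side is at least $M(s)[\zeta]$, its value at the centre. Its Laplacian at the centre is therefore nonnegative:
$$M''[\zeta]+4\operatorname{Re}\langle M'\zeta,\eta\rangle+4M[\eta]\ge0.$$
The choice $\eta=-\frac12NM'\zeta$ gives (5).

Next, $N\Theta N=N'MN'-N''$ and $P(\dot\phi f)=-MN'f$. Hence $(N\Theta N)[f]$ is the right side of (6) minus the left side. ∎

Fix a smooth convex $\chi:\mathbb R\to[0,\infty)$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Put
$$N_j(s)=T_{\exp(-\chi(j(\Psi+s)))},\qquad N_\infty(s)=T_{\mathbf 1_{\{\Psi\le-s\}}},$$
$$H_j(t)=e^{-\lambda t}I+\int_0^t\lambda e^{-\lambda(t-s)}N_j(s)\,ds\qquad(1\le j\le\infty).$$
Integrating the symbols gives $H_\infty(t)=T_{\exp(-\lambda(\Psi+t)_+)}$.

The difference $e^{-\chi(jy)}-\mathbf 1_{\{y\le0\}}$ tends to $0$ pointwise and in $L^1(\mathbb R)$. Hence $N_j(s)\to N_\infty(s)$ strongly, and the symbol of $H_j(t)$ converges to that of $H_\infty(t)$ uniformly in $(t,z)$. Since $H_j\ge e^{-\lambda t}I$, the functions
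$$K_j=H_j^{-1}[\xi],\qquad k_j=\log K_j$$
converge locally uniformly to $K$ and $k$.

For finite $j$ we often drop the index on operators. They are smooth and invertible, they satisfy (5), and
$$H'=\lambda(N-H),\qquad H(0)=N(0)=I,\qquad N'\le0,\qquad N\le H\le I.\tag{7}$$

## 3. An operator comparison

Fix $a\ge0$ and write $x=x_a$. We have $m_a'=\lambda(e^{-at}-m_a)$ and $m_a(0)=1$. Therefore
$$\kappa:=1-\frac x\lambda=\frac{e^{-at}}{m_a}>0,\qquad x'=(a-x)(\lambda-x),\qquad x(0)=0.$$
Thus $a-x=a\exp\big(-\int_0^t(\lambda-x)\big)\ge0$. It follows first that $x\geq0$, and then that
$$0\le x_a(t)\le(1-e^{-\lambda t})\,a.\tag{8}$$
The function $u=\partial x/\partial a$ satisfies $u(0)=0$ and
$$u'=(\lambda-x)-(\lambda+a-2x)u,\qquad (1-u)'=(a-x)-(\lambda+a-2x)(1-u).$$
Hence $0<u<1$ for $t>0$, and $u=1-e^{-\lambda t}$ when $a=0$. With $c=u/\lambda$, the equations become
$$\kappa'=(\lambda-a)\kappa-\lambda\kappa^2,\qquad c'=\kappa+(\lambda-a-2\lambda\kappa)c.\tag{9}$$

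**Proposition 5.** *Let $j$ be finite and $a\ge0$. Put*
$$D=M'-aM,\qquad R(t)=\int_0^t\lambda(1-u(s))e^{-\lambda(t-s)}\big(N(s)-\kappa(s)H(s)\big)^2ds\ \ge 0.$$
*Then for every $t\ge0$*
$$H^{-1}\ \ge\ \kappa M-cD+H^{-1}RH^{-1}.\tag{10}$$

*Proof.* Substituting $M'=D+aM$ in the definition of $\Theta$ gives
$$D'=\Theta+DND+aD.\tag{11}$$
Let $Q=\kappa M-cD$. Then
$$Q'=(\kappa'+a\kappa)M+(\kappa-c'-ac)D-c\Theta-cDND,$$
$$QNQ=\kappa^2M-2\kappa cD+c^2DND.$$
By (9), the terms in $M$ and in $D$ cancel in the following combination:
$$\lambda Q-Q'-\lambda QNQ=c\Theta+c(1-u)DND.\tag{12}$$

Let $W=H-HQH$, so that $W(0)=0$. Put $Y=I-QH$ and $Z=cDH$. Using (7) and (12), for $t>0$ we get
$$\begin{aligned}
W'+\lambda W&=\lambda N-\lambda NQH-\lambda HQN+H(\lambda Q-Q')H\\
&=\lambda Y^*NY+H(\lambda Q-Q'-\lambda QNQ)H\\
&=\lambda Y^*NY+\lambda\frac{1-u}{u}Z^*NZ+cH\Theta H .
\end{aligned}$$
The last term is nonnegative by (5). In any Hilbert norm,
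$$\|y\|^2+\frac{1-u}u\|z\|^2\ge(1-u)\|y-z\|^2.$$
Since $Y-Z=M(N-\kappa H)$ and $M\ge I$, we conclude that
$$W'+\lambda W\ge\lambda(1-u)(N-\kappa H)^2.$$
Integration gives $W\ge R$. Multiplying on both sides by $H^{-1}$ gives (10). ∎

## 4. Proof of Theorem 1

**(a)** Fix a finite $j$ and $t>0$. Let $f=H^{-1}\xi/\sqrt{K_j}$, so that $H[f]=1$. Define the numbers
$$\nu=N[f]\in(0,1],\qquad a=-\frac{N'[f]}{\nu}\ge0,\qquad V=H^{-1}[Nf]-\nu^2 .$$
Cauchy–Schwarz gives $V\ge0$. Differentiating $K_j=H^{-1}[\xi]$, we find
$$k_j'=-H'[f]=\lambda(1-\nu),\qquad K_j''/K_j=2H^{-1}[H'f]-H''[f].\tag{13}$$
By (7),
$$H^{-1}[H'f]=\lambda^2V+k_j'^2,\qquad H''[f]=-\lambda a\nu+\lambda k_j'.$$
Therefore
$$k_j''=k_j'^2-H''[f]+2\lambda^2V=(\lambda-k_j')(a-k_j')+2\lambda^2V.\tag{14}$$

Now apply (10), with this value of $a$, to the vector $Nf$. We have $M[Nf]=\nu$ and $M'[Nf]=-N'[f]=a\nu$, so $D[Nf]=0$. Thus $\nu^2+V\ge\kappa\nu$. Together with $V\ge0$, this gives
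$$\lambda^2V\ge\lambda^2\nu(\kappa-\nu)_+=(\lambda-k_j')\,(k_j'-x_a(t))_+.\tag{15}$$
By (14) and (15), $k_j''\ge\Phi(t,k_j')$.

By (8), for all $a\ge0$,
$$a+2(y-x_a)_+\ge\min\Big\{2,\frac1{1-e^{-\lambda t}}\Big\}\big(x_a+(y-x_a)_+\big)\ge\min\Big\{2,\frac1{1-e^{-\lambda t}}\Big\}\,y.\tag{16}$$
This proves the second inequality in (2). In particular each $k_j$ is convex.

So $k$ is convex, and $k_j'\to k'$ wherever $k$ is differentiable. Since $0\le k_j'\le\lambda$ and $\Phi$ is continuous, dominated convergence gives $k''\ge\Phi(t,k')$ as distributions.

At points of differentiability, (13) gives in the limit
$$k'(t)=\lambda\Big(1-\int_{\{\Psi\le-t\}}|f_t|^2\Big),\qquad f_t=\frac{H_\infty(t)^{-1}\xi}{\sqrt{K(t)}}.$$
Suppose $X$ is connected and $\inf\Psi<-t<\sup\Psi$. Then $f_t\ne0$ almost everywhere, and both $\{\Psi\le-t\}$ and its complement have positive measure. So $0<k'(t)<\lambda$, and (2) gives strict convexity.

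**(b)** Take the unit disc with $\varphi=0$ and $\Psi=a^{-1}\log|z|^2$, where $a>0$. The monomial $z^{l-1}$ is an eigenvector of $N_\infty(s)$ with eigenvalue $e^{-las}$. It is therefore an eigenvector of $H_\infty(t)$ with eigenvalue $m_{la}(t)$. Taking $\xi$ in the span of $1$ and $z^{l-1}$, we realize every nonzero function
$$K=\frac{A}{m_a}+\frac{B}{m_b},\qquad A,B\ge0,\quad b=la,\quad l\ge2 .$$
For fixed $t>0$, the formula for $m_b$ shows that $x_b(t)\to\lambda$ and $x_b'(t)\to0$ as $b\to\infty$.

Suppose $x_a(t)\le y$. For large $l$, choose $\theta\in[0,1)$ with $(1-\theta)x_a(t)+\theta x_b(t)=y$. Take $A=(1-\theta)m_a(t)$ and $B=\theta m_b(t)$. Then $k'(t)=y$ and
$$k''(t)=(1-\theta)x_a'+\theta x_b'+\theta(1-\theta)(x_b-x_a)^2.$$
As $l\to\infty$, this tends to
$$(\lambda-y)(a-x_a)+(\lambda-y)(y-x_a)=(\lambda-y)\{a-y+2(y-x_a)\}.$$

A minimizer $a_0$ in (1) satisfies $x_{a_0}(t)\le y$, since otherwise a slightly smaller $a$ would give a smaller value. Take $a=a_0$ if $a_0>0$, and let $a\downarrow0$ if $a_0=0$. This shows that the infimum is at most $\Phi(t,y)$. Part (a) gives the reverse inequality.

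It remains to check the constant in (2). The choice $a=0$ gives $\Phi(t,y)\le y(\lambda-y)$. For $y=x_a(t)$,
$$\frac{\Phi(t,y)}{y(\lambda-y)}\le\frac{a-x_a(t)}{x_a(t)}\longrightarrow\frac1{e^{\lambda t}-1}\qquad(a\downarrow0),$$
because $u=1-e^{-\lambda t}$ at $a=0$. So the constant is optimal. ∎

## 5. Proof of Theorem 2

**Step 1: growth.** This step is a standard cut-off argument; compare [BG1, B3, BGY2]. We claim that for $\beta>\gamma$ and $\delta>0$ there is a constant $C$ with
$$|\xi(f)|^2\le Ce^{(\beta+\delta)s}N_\infty(s)[f]\qquad(f\in\mathcal H,\ s\ge0).\tag{17}$$

Apply (6) to $\phi_s=\beta\max\{\Psi,-L\}+\delta\chi(\Psi+s+1)$, and put $\vartheta=\chi'(\Psi+s+1)$. Here $\ddot\phi$ vanishes outside $\{-s-1\le\Psi\le-s\}$, and $0\le\chi(\Psi+s+1)\le s+1$. We obtain $G_L\in\mathcal H$ with
$$\int|\vartheta f-G_L|^2e^{-\beta\max\{\Psi,-L\}}\le C'e^{(\beta+\delta)s}N_\infty(s)[f],$$
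where $C'$ is independent of $f$, $s$ and $L$.

Let $G\in\mathcal H$ be a weak subsequential limit as $L\to\infty$. Weak lower semicontinuity for each fixed truncation, followed by monotone convergence, gives the same bound for $\int|\vartheta f-G|^2e^{-\beta\Psi}$. Since $\vartheta=0$ on $\{\Psi\le-s-1\}$, we have $G\in\mathcal H_\beta$. By (3),
$$|\xi(f)|=|\xi(f-G)|\le\|\xi\|\big(\|(1-\vartheta)f\|+\|\vartheta f-G\|\big).$$
This proves (17).

As $N_j\ge N_\infty$, (17) gives $M_j(s)[\xi]\le Ce^{(\beta+\delta)s}$. By (5) and Cauchy–Schwarz, $\log M_j[\xi]$ is convex, so its slope is everywhere at most $\beta+\delta$. Letting $\beta+\delta\downarrow\gamma$, we get
$$D_j(s)[\xi]\le0\quad(s\ge0),\qquad\text{where } D_j=M_j'-\gamma M_j.\tag{18}$$

**Step 2: monotonicity.** Let $f$ and $\nu$ be as in Section 4. Apply (10) with $a=\gamma$ to $\xi$. By (18),
$$K_j\ge\kappa M[\xi]+K_jR[f].$$
Also $K_j=|\xi(f)|^2\le\nu M[\xi]$. Thus $1\ge\kappa/\nu+R[f]$, and so $\nu\ge\kappa(1+R[f])$. By (13), $k_j'\le x_\gamma-\lambda\kappa R[f]$.

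Let $j\to\infty$. Wherever $k$ is differentiable,
$$k'(t)\le x_\gamma(t)-\lambda^2\kappa(t)\int_0^t(1-u(s))e^{-\lambda(t-s)}\big\|(N_\infty(s)-\kappa(s)H_\infty(s))f_t\big\|^2ds.\tag{19}$$
In particular $m_\gamma K$ is non-increasing.

**Step 3: rigidity.** Suppose $m_\gamma K$ is not strictly decreasing. Then it is constant near some $t>0$. By (19), $N_\infty(s)f_t=\kappa(s)H_\infty(s)f_t$ for almost every $s\in(0,t)$.

The absolutely continuous function $s\mapsto H_\infty(s)f_t$ therefore has derivative $-x_\gamma(s)H_\infty(s)f_t$. So it equals $m_\gamma(s)f_t$ on $[0,t]$. Since $\xi$ is proportional to $H_\infty(t)f_t$, it is proportional to $f_t$. Hence
$$N_\infty(s)\xi=e^{-\gamma s}\xi\tag{20}$$
for almost every $s\in(0,t)$.

We now extend (20) to every $s>0$. We have $N_j(s)=\int_0^\infty N_\infty(s-r)\rho_j(r)\,dr$, where the probability densities $\rho_j=-\frac d{dr}e^{-\chi(jr)}$ concentrate at $0$. Thus, for $0<s<t$,
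$$N_j(s)\xi=n_j(s)\xi,\qquad n_j(s)=\int_0^\infty e^{-\gamma(s-r)_+}\rho_j(r)\,dr.$$
On this interval $n_j\to e^{-\gamma s}$ and $n_j'\to-\gamma e^{-\gamma s}$.

Fix $\tau\in(0,t)$ and put $v_j(s)=e^{-\gamma s}M_j(s)\xi$. Then $v_j(\tau)\to\xi$ and $D_j(\tau)[\xi]\to0$. By (11),
$$\big(e^{-\gamma s}D_j[\xi]\big)'\ge e^{-\gamma s}N_j[D_j\xi]=e^{\gamma s}N_j[v_j'].$$
With (18), this gives $\int_\tau^\infty N_j[v_j']\,ds\to0$. Since $N_j$ decreases and $N_j\le I$, for $S>\tau$ we get
$$\big\|N_j(S)(v_j(S)-v_j(\tau))\big\|^2\le(S-\tau)\int_\tau^SN_j[v_j']\,ds\longrightarrow0.$$
But $N_j(S)v_j(S)=e^{-\gamma S}\xi$, while $N_j(S)v_j(\tau)\to N_\infty(S)\xi$. As $\tau$ is arbitrarily small, (20) holds for every $s>0$. This is (4).

Conversely, (4) gives $H_\infty\xi=m_\gamma\xi$, so $m_\gamma K$ is constant.

**Step 4: the converse.** Let $\gamma<\lambda$ and let $m_\gamma K$ be bounded. Then $K=O(e^{\gamma t})$. The spaces $\mathcal H_\beta$ decrease in $\beta$, so it suffices to treat $\gamma<\beta<\lambda$. In this range $e^{-\lambda y_+}\le e^{-\beta y}$ for all real $y$. For $f\in\mathcal H_\beta$ we obtain
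$$|\xi(f)|^2\le K(t)\,e^{-\beta t}\int|f|^2e^{-\beta\Psi}\longrightarrow0\qquad(t\to\infty).$$
So (3) holds. ∎

## 6. Proof of Theorem 3

**(a)** We first show that (6) holds with the extra factor $1-e^{-\omega}$ on the right. We use the standard twisted estimate ([D, Ch. 12]; see [XZ, §2] for this form):

> Let $U$ be a bounded pseudoconvex open set. Let $\Lambda$ be smooth, and let $\eta,\sigma>0$ be smooth and bounded. Suppose
> $$B=\eta\, i\partial\bar\partial\Lambda-i\partial\bar\partial\eta-\sigma^{-1}i\partial\eta\wedge\bar\partial\eta>0.$$
> Then for every $\bar\partial$-closed $(0,1)$-form $\alpha$ there is $v$ with $\bar\partial v=\alpha$ and
> $$\int_U\frac{|v|^2}{\eta+\sigma}e^{-\Lambda}dV\le\int_U|\alpha|_B^2e^{-\Lambda}dV,$$
> provided the right side is finite.

We choose $\eta$ and $\sigma$ by the ODE method of [Bł, GZ]. Fix $t$ and a pseudoconvex $U\Subset X$. Assume first that $\varphi$ and $\phi$ are smooth near $\bar U$ and that $\phi_t$ is strictly psh. Put
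$$y=\sup_U\phi_t+\varepsilon-\phi_t,\qquad \ell=\log(e^y-1),\qquad \eta=1-\frac y{e^y-1},\qquad \sigma=\frac{\eta'}{\ell'},\qquad \Lambda=\varphi-\ell,$$
where primes denote $y$-derivatives. Then $\eta,\eta'>0$ and $\eta'+\eta\ell'=1$. This identity and its derivative give
$$B=\eta\,i\partial\bar\partial\varphi+i\partial\bar\partial\phi_t,\qquad \eta+\sigma=1-e^{-y}.$$
Take $\alpha=f\bar\partial\dot\phi$. Joint plurisubharmonicity gives $|\alpha|_B^2\le\ddot\phi|f|^2$. So the holomorphic function $F=\dot\phi f-v$ satisfies
$$\int_U|\dot\phi f-F|^2e^{-\phi_t-\varphi}dV\le(1-e^{-\omega-\varepsilon})\int_U\ddot\phi|f|^2e^{-\phi_t-\varphi}dV.$$

In general, convolve $\varphi$ and $\phi$ in $z$, and add $\varepsilon|z|^2$ to $\phi$. The oscillation on $U$ is then at most $\omega+O(\varepsilon)$. The regularizations of $\phi,\dot\phi,\ddot\phi$ converge boundedly almost everywhere, and those of $\varphi$ decrease to $\varphi$. Let $\varepsilon\to0$ and then $U\uparrow X$, using Montel's theorem and Fatou's lemma on the left and dominated convergence on the right. This proves the improved form of (6).

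Now take $f=f_t$. With norms in $L^2(e^{-\phi_t})$, put
$$S=\|\dot\phi f-P(\dot\phi f)\|^2,\qquad V_0=\|P(\dot\phi f)\|^2-\Big(\int\dot\phi\,d\mu_t\Big)^2\ge0.$$
Then $\operatorname{Var}_{\mu_t}(\dot\phi)=S+V_0$. Differentiating as in (13) gives $k''=\int\ddot\phi\,d\mu_t-S+V_0$. Since $S\le(1-e^{-\omega})\int\ddot\phi\,d\mu_t$, the assertion follows.

**(b)** Let $q_j(t)$ be the logarithm of the $L^p$ kernel whose weight is the symbol of $H_j(t)$. Fix $t_0>0$. Let $g$ be an extremal function at $t_0$ of weighted $L^p$ norm one; it exists by reflexivity.

On the components of $X$ where $g\not\equiv0$, consider the Hilbert space of type (S) with psh weight $\varphi+(2-p)\log|g|$. Extend its elements by zero to $X$. Young's inequality
$$|f|^p\le\tfrac p2|f|^2|g|^{p-2}+(1-\tfrac p2)|g|^p$$
shows that this space embeds continuously in $A^p$. Let $H$ and $k_j$ now refer to this Hilbert space.

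Integrate Young's inequality and minimize over all $f$ with $\xi(f)=\xi(g)$. At $t_0$ this shows that $g$ is also the normalized $L^2$ extremal. For general $t$ it gives
$$q_j(t)-q_j(t_0)\ge b(t):=-\log\Big(\tfrac p2e^{k_j(t_0)-k_j(t)}+(1-\tfrac p2)H(t)[g]\Big),$$
with equality at $t_0$. By (13) and (14), at $t_0$ we have
$$b'=k_j',\qquad b''=(\lambda-b')(a-b')+p\lambda^2V.$$
Let $\Phi_p$ be (1) with $p$ in place of $2$. Then (15) gives $b''\ge\Phi_p(t_0,b')$. Inequality (16), with $p$ in place of $2$, gives the stated nonnegative lower bound for $\Phi_p$.

So the continuous function $q_j$ is touched from below at every point by a smooth function with nonnegative second derivative there. Hence $q_j$ is convex. At almost every point it is twice differentiable and satisfies $q_j''\ge\Phi_p(t,q_j')$. The singular part of $q_j''$ is nonnegative, so this inequality holds as measures. Let $j\to\infty$ as in Section 4. ∎

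## References

[BG1] S. Bao, Q. Guan, *Modules at boundary points, fiberwise Bergman kernels, and log-subharmonicity*, arXiv:2204.01413.

[BG2] S. Bao, Q. Guan, *Modules at boundary points, fiberwise Bergman kernels, and log-subharmonicity II – on Stein manifolds*, arXiv:2205.08044.

[BG3] S. Bao, Q. Guan, *Fiberwise Bergman kernels, vector bundles, and log-subharmonicity*, arXiv:2210.16601.

[BGS] S. Bao, Q. Guan, X. Sun, *On the p-Bergman kernel with respect to a functional ξ*, arXiv:2510.13144.

[BGY1] S. Bao, Q. Guan, Z. Yuan, *Boundary points, minimal L² integrals and concavity property*, arXiv:2203.01648.

[BGY2] S. Bao, Q. Guan, Z. Yuan, *A note on ξ-Bergman kernels*, arXiv:2212.01561.

[BGY3] S. Bao, Q. Guan, Z. Yuan, *The log-plurisubharmonicity of fiberwise ξ-Bergman kernels for variant functionals*, arXiv:2303.16525.

[B1] B. Berndtsson, *Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains*, Ann. Inst. Fourier 56 (2006).

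[B2] B. Berndtsson, *Curvature of vector bundles associated to holomorphic fibrations*, Ann. of Math. 169 (2009).

[B3] B. Berndtsson, *Lelong numbers and vector bundles*, J. Geom. Anal. 30 (2020).

[BL] B. Berndtsson, L. Lempert, *A proof of the Ohsawa–Takegoshi theorem with sharp estimates*, J. Math. Soc. Japan 68 (2016).

[Bł] Z. Błocki, *Suita conjecture and the Ohsawa–Takegoshi extension theorem*, Invent. Math. 193 (2013).

[D] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, Higher Education Press, 2010.

[DHL] F. Deng, G. Huang, K. Liu, *Period bounds for Bergman kernel variation and the Suita defect*, arXiv:2611.09341.

[G] Q. Guan, *A sharp effectiveness result of Demailly's strong openness conjecture*, arXiv:1709.05880.

[GMY] Q. Guan, Z. Mi, Z. Yuan, *Boundary points, minimal L² integrals and concavity property II: on weakly pseudoconvex Kähler manifolds*, arXiv:2203.07723.

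[GZ] Q. Guan, X. Zhou, *A solution of an L² extension problem with an optimal estimate and applications*, Ann. of Math. 181 (2015).

[XZ] W. Xu, X. Zhou, *Optimal L² extensions of openness type*, arXiv:2202.04791.
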